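\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite,enumitem}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sech}{sech}

\title[Continuation on the closed frequency interval]
{Continuation on the Closed Frequency Interval for Partially Confined
Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

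\begin{document}

\begin{abstract}
We give a short proof of Zhong's theorem that the centered positive
solutions of
$$
 -\Delta u+|y|^2u+\lambda u=g(u),\qquad (y,z)\in\R^d\times\R^m,
$$
contain a connected component which covers all frequencies $\lambda>-d$
and joins an $m$-dimensional ground state to a $(d+m)$-dimensional one.

After rescaling, Mehler's formula turns the equation into one compact
fixed-point problem on the closed interval $-d\le\lambda\le+\infty$, and
the two limiting equations become ordinary members of the family. A
single blow-up argument and a weighted virial inequality give compactness
at all frequencies. The implicit function theorem and the Leray--Schauder
principle then finish the proof. We also recover the uniqueness,
linearized spectra, mass slopes, and stability of the two endpoint
branches.
\end{abstract}

\maketitle

\section{Introduction}

Let $d,m\ge1$ and $N=d+m$, and denote points of $\R^N$ by
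$x=(y,z)\in\R^d\times\R^m$. This paper concerns the problem
\begin{equation}\label{E:main}
 Hu+\lambda u=g(u),\qquad 0<u\in X,\qquad H:=-\Delta+|y|^2,
\end{equation}
in the energy space
$$
 X:=\{u\in H^1(\R^N):|y|u\in L^2(\R^N)\},\qquad
 \|u\|_X^2:=\|u\|_{H^1}^2+\||y|u\|_2^2 .
$$
Its solutions are the profiles of standing waves in a trap that acts on
$y$ and leaves $z$ free \cite{ACD,BBJV}. The oscillator
$H_y:=-\Delta_y+|y|^2$ has lowest eigenvalue $d$, with normalized
eigenfunction $\phi_0(y):=\pi^{-d/4}e^{-|y|^2/2}$, and its next eigenvalue
is $d+2$. The natural frequency range is therefore $\lambda>-d$.

For pure powers in three dimensions, stable standing waves were
constructed in \cite{BBJV}, their uniqueness and dimension reduction were
studied in \cite{HongJin}, and a second solution of prescribed mass was
found in \cite{WeiWu,JeanjeanSong}. Song and Hajaiej \cite{SongHajaiej}
analyzed the ground states at both ends of the frequency range. Symmetry
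and Liouville theorems for general $g$ are proved in \cite{CWZZ}.
Following the global-branch method of \cite{BZZ,JZZ}, Zhong
\cite[Theorem~2.8]{Z} showed that one connected component of positive
solutions covers the whole interval $(-d,+\infty)$. It starts from a
product of $\phi_0$ and a ground state in $\R^m$, and it ends at a ground
state in $\R^N$.

The proof in \cite{Z}, which is the only one we know, treats the lower
edge, compact frequency strips, and high frequency separately. Each regime
has its own blow-up argument and its own exclusion of limiting fronts. The
degree is computed through a Lyapunov--Schmidt reduction, an $L^\infty$
theory for the complementary resolvent, a Schur complement, and a
comparison of spectra in two function spaces. We replace all of this by
two observations.
\begin{enumerate}[label=(\roman*)]
\item Put $\mu=\lambda+d$. The rescaled resolvent of $H+\lambda$ is an
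average of Gaussian kernels whose parameters are continuous on the
\emph{closed} interval $0\le\mu\le\infty$. Hence the two limiting ground
states are nondegenerate fixed points of one continuous family of compact
maps, and the implicit function theorem applies to them directly.
\item Every centered solution decreases in each $|x_j|$. This gives a sign
to the cross term in a weighted virial identity, and so bounds a volume
integral by an integral over a hyperplane. The resulting decay estimate is
explicit and holds in all three regimes.
\end{enumerate}
No lemma of \cite{Z} or \cite{CWZZ} is used. The conclusions are slightly
stronger than those of \cite{Z}: the component covers all frequencies
without the zero-mass Liouville hypothesis, and the endpoint results do
not require the Hamiltonian sign condition.

Several ingredients are borrowed. The hypotheses, the two endpoint
scalings, and the plan of continuing a positive-part fixed-point map in a
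weighted space come from \cite{Z}. The sign used in (ii) also occurs in
\cite[Lemma~6.3]{Z}, as a boundary term in a Hamiltonian identity for
limiting fronts; see \cite{Gui} for such identities. Here it is applied to
the solution itself. Treating a singular limit through convergence of
resolvents is customary for thin domains; see \cite{HaleRaugel}. The
blow-up method is that of Gidas and Spruck \cite{GS2}, and
Lemma~\ref{L:monotone} is a standard moving-plane argument \cite{GNN,BN}.
The use of a positive derivative to control odd perturbations is also
classical; compare \cite{DGP,CGNT}.

Section~\ref{S:results} contains the statements. Section~\ref{S:prelim}
sets up the fixed-point problem, and Section~\ref{S:compact} proves
compactness. The endpoint branches and the global component are obtained
in Section~\ref{S:continuation}, which completes the proof of the main
theorem. Section~\ref{S:stability} adds the spectral and dynamical
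results.

\section{Analytical framework and main results}\label{S:results}

\subsection{Assumptions on the nonlinearity}

Set $2_k^*=2k/(k-2)$ for $k\ge3$ and $2_k^*=\infty$ for $k\le2$. A function
is \emph{block-radial} if it depends only on $|y|$ and $|z|$, and
\emph{even} if it is invariant under $x\mapsto-x$. We extend $g$ by zero
to $s<0$ and put $G(s)=\int_0^sg$. The hypotheses are those of \cite{Z}.
\begin{enumerate}[label=$\mathbf{(G_{\arabic*})}$]
\item\label{G1} $g\in C^1([0,\infty))$, $g(0)=g'(0)=0$, and $g>0$ on
$(0,\infty)$.
\item\label{G2} For some $\alpha\in(2,2_m^*)$, $\beta\in(2,2_N^*)$, and
$c_0,c_\infty>0$,
$$
 \lim_{s\to0^+}\frac{g'(s)}{s^{\alpha-2}}=c_0(\alpha-1),\qquad
 \lim_{s\to\infty}\frac{g'(s)}{s^{\beta-2}}=c_\infty(\beta-1).
$$
\item\label{G3} Let $u\ge0$ be a bounded block-radial classical solution of
$(H-d)u=g(u)$. Suppose that on each set $\R^d\times K$, with $K$ compact,
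$|u|+|\nabla_yu|+|\Delta_yu|\le C_Ke^{\eta_K|y|^2}$ for some
$\eta_K<\frac12$. Then $u\equiv0$.
\item\label{G4} $\frac12g(s)s>G(s)$ for all $s>0$.
\end{enumerate}
\emph{Conditions \ref{G1} and \ref{G2} are assumed throughout.} The other
two are mentioned whenever they are needed.

\subsection{The centered solution set and its endpoints}

We give the set of centered positive solutions,
$$
 \cS:=\{(\lambda,u):\lambda>-d,\ u\text{ is block-radial and solves }
 \eqref{E:main}\},
$$
the topology of $\R\times X$. For $m=1$ the definition in \cite{Z} also
requires monotonicity, which is automatic by Lemma~\ref{L:monotone}. Let
$V_\alpha\in H^1(\R^m)$ and $W_\beta\in H^1(\R^N)$ be the positive radial
solutions of
$$
 -\Delta V_\alpha+V_\alpha=c_\alpha V_\alpha^{\alpha-1},\qquad
 -\Delta W_\beta+W_\beta=c_\infty W_\beta^{\beta-1},
$$
where $c_\alpha:=c_0\int_{\R^d}\phi_0^\alpha$. We always write
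$$
 \mu=\lambda+d,\qquad
 \kappa_-:=\frac2{\alpha-2}-\frac m2,\qquad
 \kappa_+:=\frac2{\beta-2}-\frac N2 .
$$

\begin{theorem}[Endpoint branches and dimensional crossover]\label{T:ends}
There exist $0<\mu_-<1<\mu_+$ and solutions $(\lambda,u_\lambda)\in\cS$,
defined and continuous for $\mu\in(0,\mu_-)\cup(\mu_+,\infty)$, with the
following properties.

\smallskip\noindent\textbf{(i) Lower edge.} As $\mu\to0$,
$$
 \widetilde u_\lambda(y,z):=\mu^{-1/(\alpha-2)}u_\lambda(y,z/\sqrt\mu)
 \longrightarrow\phi_0(y)V_\alpha(z)\quad\text{in }H^1(\R^N),
$$
and $\int\phi_0\widetilde u_\lambda\dd y\to V_\alpha$ in
$H^1\cap W^{2,q}_{\rm loc}(\R^m)$ for $1<q<\infty$. Moreover,
$\|u_\lambda\|_2^2=\mu^{\kappa_-}(\|V_\alpha\|_2^2+o(1))$. Under \ref{G3},
$u_\lambda$ is the only centered positive solution when $\mu<\mu_-$.

\smallskip\noindent\textbf{(ii) High frequency.} As $\lambda\to\infty$,
$$
 \widehat u_\lambda(x):=\lambda^{-1/(\beta-2)}u_\lambda(x/\sqrt\lambda)
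 \longrightarrow W_\beta\quad\text{in }C^2_{\rm loc}\cap H^1\cap L^q(\R^N)
$$
for $1\le q<\infty$. Moreover,
$\|u_\lambda\|_2^2=\lambda^{\kappa_+}(\|W_\beta\|_2^2+o(1))$, and
$u_\lambda$ is the only centered positive solution when $\mu>\mu_+$.
\end{theorem}

By the uniqueness statements, these limits hold along every sequence in
$\cS$ that approaches the corresponding end, with \ref{G3} assumed at the
lower one. This is \cite[Theorem~2.6]{Z}. The next theorem is the main
result and contains \cite[Theorem~2.8]{Z}.

\begin{theorem}[Global continuum]\label{T:global}
Assume \ref{G4}. Then $\cS$ has a connected component $\cC$ which contains
the high-frequency branch and whose projection on the $\lambda$-axis is
$(-d,+\infty)$. If \ref{G3} also holds, then $\cC$ contains the lower-edge
branch, and thus joins $\phi_0V_\alpha$ to $W_\beta$ in the sense of
Theorem~\ref{T:ends}.
\end{theorem}

The last two statements give \cite[Theorem~2.9]{Z}.

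\begin{theorem}[Linearized spectra and mass slopes]\label{T:spectrum}
After shrinking the two intervals, $\lambda\mapsto u_\lambda\in X$ is
$C^1$. The operator $L_+:=H+\lambda-g'(u_\lambda)$ has Morse index one and
kernel $\operatorname{span}\{\partial_{z_j}u_\lambda:1\le j\le m\}$. The
operator $L_-:=H+\lambda-g(u_\lambda)/u_\lambda$ is nonnegative, with
kernel $\R u_\lambda$. Finally,
$$
 \frac{\mathrm d}{\mathrm d\lambda}\|u_\lambda\|_2^2=
 \begin{cases}
 \mu^{\kappa_--1}\bigl(\kappa_-\|V_\alpha\|_2^2+o(1)\bigr),&\mu\to0,\\[2pt]
 \lambda^{\kappa_+-1}\bigl(\kappa_+\|W_\beta\|_2^2+o(1)\bigr),
 &\lambda\to\infty.
 \end{cases}
$$
\end{theorem}

\begin{corollary}[Orbital stability]\label{C:stability}
Assume, as in \cite{Z}, that
$i\partial_t\psi=H\psi-g(|\psi|)\psi/|\psi|$ is locally well posed in the
complex energy space, with the usual continuation criterion, that it
conserves mass and energy, and that the action and the flow have the
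regularity required in \cite{GSS2}. For small $\mu$, the wave
$e^{i\lambda t}u_\lambda$ is orbitally stable modulo phase and
$z$-translations if $\alpha<2+4/m$, and unstable if $\alpha>2+4/m$. For
large $\lambda$, it is stable if $\beta<2+4/N$, and unstable if
$\beta>2+4/N$.
\end{corollary}

The results of \cite{Z} on its particular weighted space are tools that we
do not need. We also do not repeat its application to prescribed mass.

\subsection{Classical results used in the proof}

Apart from linear elliptic theory and Mehler's formula,
Theorems~\ref{T:ends}--\ref{T:spectrum} rest on the following facts.

\begin{thmA}
Let $k\ge1$, $2<p<2_k^*$, and $c>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The only bounded nonnegative solution of $-\Delta v=cv^{p-1}$ in
$\R^k$ is zero.
\item The equation $-\Delta Q+Q=cQ^{p-1}$ has exactly one even positive
solution $Q\in H^1(\R^k)$. It is radial, and $Q$, $\nabla Q$, $D^2Q$ decay
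exponentially.
\item The operator $L:=-\Delta+1-c(p-1)Q^{p-2}$ has Morse index one, and
its kernel is spanned by $\partial_1Q,\dots,\partial_kQ$.
\end{enumerate}
\end{thmA}

Part (a) is proved in \cite{GS1} for $k\ge3$. For $k\le2$ it holds because
nonnegative superharmonic functions are constant. For (b) see
\cite{BL,GNN,Kwong}, and for (c) see \cite{W85,Kwong,CGNT}.

\begin{thmB}[Leray--Schauder \cite{LS,AA}]
Let $\Omega$ be a bounded open subset of a Banach space $E$. Let
$T:[a,b]\times\overline\Omega\to E$ be continuous, with relatively compact
image and no fixed points on $[a,b]\times\partial\Omega$. Suppose that
$T(b,\cdot)$ has exactly one fixed point in $\Omega$, at which
$I-T(b,\cdot)$ has an invertible derivative, so that its degree is $\pm1$.
Then some connected set of fixed points in $[a,b]\times\Omega$ meets both
$\{a\}\times\Omega$ and $\{b\}\times\Omega$.
\end{thmB}

\section{Resolvent and fixed-point preliminaries}\label{S:prelim}

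\subsection{One rescaling for all frequencies}

Put $\omega(t)=t^{\alpha-2}$ for $0\le t\le1$ and $\omega(t)=t^{\beta-2}$
for $t\ge1$. With $\gamma=\min\{\alpha,\beta\}-2$ and
$\Gamma=\max\{\alpha,\beta\}-2$,
\begin{equation}\label{E:omega}
 s^\gamma\omega(t)\le\omega(st)\le s^\Gamma\omega(t)\qquad(s\ge1,\ t\ge0).
\end{equation}
For $0<\mu<\infty$ define
$$
 a_\mu:=\omega^{-1}(\mu),\qquad b_\mu:=\max\{1,\mu\},\qquad
 (S_\mu U)(y,z):=a_\mu U(\sqrt{b_\mu}\,y,\sqrt\mu\,z).
$$
For $u=S_\mu U$, equation \eqref{E:main} becomes $A_\mu U=f_\mu(U)$, where
$$
 A_\mu:=\frac1\mu\Bigl(-b_\mu\Delta_y+\frac{|y|^2}{b_\mu}-d\Bigr)
 -\Delta_z+1\ \ge\ 1,\qquad
 f_\mu(s):=\frac{g(a_\mu s)}{\mu a_\mu}.
$$
Set also $f_0(s):=c_0(s^+)^{\alpha-1}$ and
$f_\infty(s):=c_\infty(s^+)^{\beta-1}$. Since
$f_\mu'(s)=g'(a_\mu s)/\omega(a_\mu)$ and $|g'|\le C\omega$ on
$[0,\infty)$, \eqref{E:omega} and \ref{G2} give
\begin{equation}\label{E:f}
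 |f_\mu'(s)|\le C(|s|^\gamma+|s|^\Gamma),\qquad
 (\mu,s)\mapsto f_\mu'(s)\ \text{ is continuous on }[0,\infty]\times\R .
\end{equation}

To treat the endpoints together, we write $*$ for $0$ or $\infty$ and use
the notation
$$
\begin{array}{c|c|c|c}
 * & (k,p,c,Q) & \iota\xi & \iota'h\\ \hline
 0 & (m,\alpha,c_\alpha,V_\alpha) & \phi_0(y)\xi(z) & \int\phi_0h\dd y\\
 \infty & (N,\beta,c_\infty,W_\beta) & \xi & h
\end{array}
$$
In both cases $L$ denotes the operator of Theorem~A. With $U_*:=\iota Q$,
\begin{equation}\label{E:iota}
 \iota'\iota\xi=\xi,\qquad \iota'f_*(\iota\xi)=c(\xi^+)^{p-1},\qquad
 \iota'\bigl(f_*'(U_*)\iota\xi\bigr)=c(p-1)Q^{p-2}\xi .
\end{equation}

\subsection{The resolvent on the closed interval}

Mehler's formula \cite[Chapter~4]{Thangavelu} states that
$e^{-s(H_y-d)}$ has the kernel
$$
 \Bigl(\frac{1+\theta}{2\pi\theta}\Bigr)^{d/2}
 \exp\Bigl(-\frac{\theta^2|y|^2+|y'-\sqrt{1-\theta^2}\,y|^2}{2\theta}\Bigr),
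 \qquad\theta=\tanh2s .
$$
Take $s=t/\mu$ and dilate $y$. With $\theta=\tanh(2t/\mu)$ and
$\sigma=b_\mu\theta$, the kernel of $e^{-t(A_\mu-1)}$ is
$$
 K_{\mu,t}(x,x')=\Bigl(\frac{1+\theta}{2\pi\sigma}\Bigr)^{d/2}
 \frac{e^{-\Phi}}{(4\pi t)^{m/2}},\quad
 \Phi=\frac{\theta^2|y|^2+|y'-\sqrt{1-\theta^2}\,y|^2}{2\sigma}
 +\frac{|z-z'|^2}{4t}.
$$
For each $t>0$, the pair $(\theta,\sigma)$ extends continuously to
$\mu\in[0,\infty]$. Its values at $0$ and $\infty$ are $(1,1)$ and
$(0,2t)$. For bounded $h$ and all $\mu\in[0,\infty]$ we may thus define
$$
 R_\mu h(x):=\int_0^\infty e^{-t}\int_{\R^N}K_{\mu,t}(x,x')h(x')\dd x'\dd t .
$$
This operator preserves evenness and has a positive kernel. For
$0<\mu<\infty$ it agrees with $A_\mu^{-1}$ on $L^2\cap L^\infty$. Inserting
the endpoint values of $(\theta,\sigma)$ gives
\begin{equation}\label{E:Rstar}
 R_*=\iota\,(1-\Delta_{\R^k})^{-1}\iota' .
\end{equation}

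For $\delta>0$, let $Y_\delta$ and $E_\delta$ be the Banach spaces of even
continuous functions and of even $C^1$ functions, respectively, with
finite norms
$$
 \|h\|_{Y_\delta}:=\sup e^{\delta|x|}|h|,\qquad
 \|U\|_{E_\delta}:=\sup e^{\delta|x|}(|U|+|\nabla U|).
$$

\begin{lemma}[Uniform resolvent estimates]\label{L:resolvent}
There is a constant $C_0=C_0(d,m)$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $h$ is bounded, then $R_\mu h\in C^1$. For each weight $w>0$ with
$w(x)\le e^{|x-x'|/4}w(x')$ for all $x,x'$, and each $\mu\in[0,\infty]$,
$$
 \sup w\,(|R_\mu h|+|\nabla R_\mu h|)\le C_0\sup w|h| .
$$
\item The maps $(\mu,x)\mapsto(R_\mu h(x),\nabla R_\mu h(x))$, with
$\|h\|_\infty\le1$, are equicontinuous on $[0,\infty]\times\R^N$.
\item For $0<\delta<\delta'\le\frac14$, the operator
$R_\mu:Y_{\delta'}\to E_\delta$ is compact and depends continuously on
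$\mu\in[0,\infty]$ in operator norm.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\tanh2t\le\sigma\le1+2t$ and $1-\sqrt{1-\theta^2}\le\theta$. The
Cauchy--Schwarz inequality therefore gives
$$
 |x-x'|\le2\sqrt{(1+2t)\Phi}\le1+2t+\Phi,\qquad
 |\nabla_x\Phi|^2\le2\Phi\coth2t .
$$
Since $\int e^{-\Phi/2}\dd x'\le C\sigma^{d/2}t^{m/2}$, it follows that
\begin{equation}\label{E:kernel}
 \int_{\R^N}(K_{\mu,t}+|\nabla_xK_{\mu,t}|)\,e^{|x-x'|/4}\dd x'
 \le Ce^{t/2}\sqrt{\coth2t},
\end{equation}
uniformly in $\mu$ and $x$. The right side is integrable against
$e^{-t}\dd t$, which proves (i).

For fixed $t$, the function $K_{\mu,t}(x,\cdot)$ is a nondegenerate
Gaussian whose parameters are continuous in $(\mu,x)$. Hence it is
continuous in $(\mu,x)$ with values in $L^1$, and so is its $x$-gradient.
Dominated convergence in $t$, using \eqref{E:kernel}, proves (ii).

For $h$ in the unit ball of $Y_{\delta'}$, part (i) bounds
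$e^{\delta|x|}(|R_\mu h|+|\nabla R_\mu h|)$ by
$C_0e^{-(\delta'-\delta)|x|}$. So it suffices to check (iii) on balls of
$\R^N$, where it follows from (ii) and the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{The fixed-point problem}

Put $E:=E_{1/8}$, which embeds continuously in $X$, and define
$$
 T(\mu,U):=R_\mu f_\mu(U),\qquad
 \cF:=\{(\mu,U)\in[0,\infty]\times E:\ U=T(\mu,U),\ U\ne0\}.
$$

\begin{lemma}[Complete continuity]\label{L:T}
The map $T:[0,\infty]\times E\to E$ is continuous, and it is differentiable
in $U$. The derivative $D_UT(\mu,U)h=R_\mu(f_\mu'(U)h)$ is compact and is
norm continuous in $(\mu,U)$. For bounded $B\subset E$, the set
$T([0,\infty]\times B)$ is relatively compact.
\end{lemma}

\begin{proof}
Fix $0<\eta<\frac18\min\{\gamma,1\}$. By \eqref{E:f},
$|f_\mu'(U)|\le C_Be^{-\gamma|x|/8}$ for $U\in B$, and
$(\mu,U)\mapsto f_\mu'(U)$ is continuous for locally uniform convergence.
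It is therefore continuous into $Y_\eta$ and bounded on
$[0,\infty]\times B$. The identity
$$
 f_\mu(U+h)-f_\mu(U)=h\int_0^1f_\mu'(U+th)\dd t
$$
shows that $(\mu,U)\mapsto f_\mu(U)\in Y_{1/8+\eta}$ is continuous, is
bounded on $[0,\infty]\times B$, and has a jointly continuous derivative in
$U$. Now apply Lemma~\ref{L:resolvent}(iii).
\end{proof}

Using \eqref{E:f}, fix $\varepsilon_0>0$ such that $f_\mu(s)\le s/(2C_0)$
for $0\le s\le\varepsilon_0$ and all $\mu$.

\begin{lemma}[Smallness implies exponential decay]\label{L:decay}
Let $\mu\in[0,\infty]$, and let $U=R_\mu f_\mu(U)$ be even, with
$0\le U\le M$. If $U\le\varepsilon_0$ for $|x|\ge r$, then
$\|U\|_{E_{1/4}}\le C(M)e^{r/4}$. If $U\le\varepsilon_0$ everywhere, then
$U=0$.
\end{lemma}

\begin{proof}
Lemma~\ref{L:resolvent}(i), with $w=\min\{e^{|x|/4},n\}$, gives
$$
 \sup w(U+|\nabla U|)\le\tfrac12\sup wU+C(M)e^{r/4}.
$$
Absorb the first term on the right, which is finite, and let $n\to\infty$.
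If $U\le\varepsilon_0$ everywhere, the second term is absent.
\end{proof}

\begin{lemma}[Symmetry and monotonicity]\label{L:monotone}
Let $\lambda>-d$, and let $u$ be an even solution of \eqref{E:main}. Then
$u\in C^2$, $u\to0$ at infinity, $u$ is block-radial, and $\partial_ju<0$
on $\{x_j>0\}$ for $1\le j\le N$.
\end{lemma}

\begin{proof}
We have $-\Delta u\le C(1+u^{\beta-2})u$. Since $\beta<2_N^*$, the
coefficient is bounded in $L^q(B_2(x))$, uniformly in $x$, for some
$q>N/2$. The local bound for subsolutions \cite[Theorem~4.1]{HanLin} gives
$\sup_{B_1(x)}u\le C\|u\|_{L^2(B_2(x))}$. Thus $u$ is bounded, tends to
zero, and is $C^2$ by interior regularity.

Let $e$ be a unit vector in $\R^d\times\{0\}$ or in $\{0\}\times\R^m$. For
$\ell\ge0$, put $\Pi_\ell=\{x\cdot e>\ell\}$, let $u^\ell$ be the
reflection of $u$ in $\partial\Pi_\ell$, and set $v_\ell=u-u^\ell$.
Reflecting a point of $\Pi_\ell$ does not increase $|y|$. Hence
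$$
 (H+\lambda)v_\ell\le g(u)-g(u^\ell)=:c_\ell v_\ell\quad\text{in }\Pi_\ell,
$$
with $c_\ell$ uniformly bounded. Choose $c'>0$ with
$\langle(H+\lambda)h,h\rangle\ge2c'\|h\|_{H^1}^2$ on $X$. Where $v_\ell>0$
we have $0<u^\ell<u$. As $g'(0)=0$, it follows that $c_\ell\le c'$ at all
such points outside some ball $B$ independent of $\ell$. Testing with
$h=v_\ell^+\mathbf 1_{\Pi_\ell}\in X$ and using Sobolev's inequality gives
$$
 c'\|h\|_{H^1}^2\le C\int_Bh^2
 \le C\,|B\cap\Pi_\ell\cap\{v_\ell>0\}|^{1-2/\beta}\|h\|_{H^1}^2 .
$$
So $v_\ell\le0$ in $\Pi_\ell$ whenever the measure on the right is small.

Let $\Lambda$ be the set of $\ell>0$ for which $v_\ell\le0$ in $\Pi_\ell$.
It is closed in $(0,\infty)$ and contains all large $\ell$. If
$\ell\in\Lambda$, then $v_\ell\not\equiv0$. Otherwise the even function $u$
would be symmetric about both planes $x\cdot e=\pm\ell$, and hence
periodic. By the strong maximum principle $v_\ell<0$ in $\Pi_\ell$, so the
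above measure is small for all nearby values of $\ell$. Thus $\Lambda$ is
open, and $\Lambda=(0,\infty)$. Letting $\ell\to0$ for both $e$ and $-e$
shows that $u$ is symmetric about $x\cdot e=0$, so $u$ is block-radial.
Hopf's lemma gives $\partial_eu<0$ on $\partial\Pi_\ell$ for $\ell>0$.
\end{proof}

\begin{lemma}[Identification of the fixed points]\label{L:identify}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $(\mu,U)\mapsto(\mu-d,S_\mu U)$ is a continuous bijection
from $\cF\cap\{0<\mu<\infty\}$ onto $\cS$.
\item At either endpoint, $U_*$ is the only nonzero fixed point of
$T(*,\cdot)$. It lies in $E_{1/4}$, and $I-D_UT(*,U_*)$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero fixed point is positive, because $f_\mu\ge0$ and the kernel is
positive. If $0<\mu<\infty$, then $S_\mu U$ is an even solution of
\eqref{E:main}, and it is block-radial by Lemma~\ref{L:monotone}.
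Conversely, let $(\lambda,u)\in\cS$. Then $U=S_\mu^{-1}u$ is bounded, tends
to zero, and satisfies $U=R_\mu f_\mu(U)$. So $U\in E$ by
Lemma~\ref{L:decay}. The map is continuous because dilations act strongly
continuously on $X$. This proves (i).

By \eqref{E:iota} and \eqref{E:Rstar}, a nonzero fixed point at an endpoint
is $\iota\xi$, where $\xi\in H^1(\R^k)$ is even and positive and
$-\Delta\xi+\xi=c\xi^{p-1}$. Theorem~A(b) gives $\xi=Q$. Conversely,
$U_*=R_*f_*(U_*)$, and $U_*\in E_{1/4}$ by Lemma~\ref{L:decay}. In the same
way, $h=D_UT(*,U_*)h$ implies $h=\iota\xi$ with $\xi$ even and $L\xi=0$.
The kernel of $L$ consists of odd functions, so $h=0$. The Fredholm
alternative proves (ii).
\end{proof}

\section{Uniform localization and compactness}\label{S:compact}

\subsection{A weighted virial estimate}

Write $F_\mu(s)=\int_0^sf_\mu$ and
$D_\mu(s)=\frac12f_\mu(s)s-F_\mu(s)$.

\begin{lemma}[Uniform decay]\label{L:virial}
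Let $(\mu,U)\in\cF$, with $0<\mu<\infty$ and $U\le M$. Suppose that for
some $\Lambda>0$,
\begin{equation}\label{E:AR}
 f_\mu(s)s\le\tfrac12s^2+\Lambda D_\mu(s)\qquad(0\le s\le M).
\end{equation}
Then $|x|\,U(x)^{N+1}\le C(M,\Lambda)$ on $\R^N$, with a constant
independent of $\mu$.
\end{lemma}

\begin{proof}
All constants below are independent of $\mu$. By
Lemma~\ref{L:resolvent}(i), $|\nabla U|\le C$. By Lemma~\ref{L:monotone},
$U$ decreases in each $|x_i|$. Write
$A_\mu=-\sum_ip_i\partial_i^2+\cV(y)$ and $J=\{i:p_i=1\}$. Thus $J$
contains all indices if $\mu\ge1$, and only those of the $z$-variables if
$\mu<1$.

\smallskip\noindent\emph{Step 1: the directions outside $J$.}
Let $\mu<1$. Then $(H_y-d-\mu\Delta_z)U\le f_\mu(U)\le CU$. So for some
$r=r(M)>0$,
$$
 (-\Delta_y-\mu\Delta_z+1)U\le0\le(-\Delta_y-\mu\Delta_z+1)e^{-|y|}
 \qquad(|y|>r).
$$
The function $U-Me^{r-|y|}$ is nonpositive for $|y|\le r$, and its upper
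limit at infinity is at most zero. By the displayed inequalities it has no
positive maximum in $\{|y|>r\}$. Hence
\begin{equation}\label{E:ydecay}
 U\le Ce^{-|y|}\qquad\text{if }\mu<1 .
\end{equation}
It remains to bound $|x_j|U^{N+1}$ for $j\in J$.

\smallskip\noindent\emph{Step 2: the virial inequality.}
Fix $j\in J$, define $\varepsilon>0$ by
$(\Lambda+1)N\varepsilon^2=\frac14$, and put
$$
 \chi:=\prod_{i\in J\setminus\{j\}}\sech(\varepsilon x_i),\qquad
 \rho:=\chi^2,\qquad
 q:=\int\rho\Bigl(\sum_ip_i(\partial_iU)^2+\cV U^2\Bigr).
$$
An empty product equals $1$. We have
$|\nabla\chi|^2\le N\varepsilon^2\rho$ and
$|\Delta\rho|\le4N\varepsilon^2\rho$. The integrations by parts below are
justified by the exponential decay of $U$ and $\nabla U$.

Multiply $A_\mu U=f_\mu(U)$ by $\rho U$. The result can be written in two
ways:
\begin{equation}\label{E:nehari}
 \int\rho f_\mu(U)U=q-\frac12\int U^2\Delta\rho
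 =\langle A_\mu(\chi U),\chi U\rangle-\int|\nabla\chi|^2U^2 .
\end{equation}
Next multiply by $\rho\,x_j\partial_jU$. Since $\rho$ does not depend on
$x_j$,
$$
 \frac q2-\int\rho F_\mu(U)=\int\rho(\partial_jU)^2
 +\int x_j\partial_jU\,\nabla\rho\cdot\nabla U
 -\frac12\int\rho\,x_j\partial_j\cV\,U^2 .
$$
Here $x_j\partial_j\cV\ge0$ and $x_j\partial_jU\le0$. Also
$\partial_i\rho\,\partial_iU\ge0$, because both functions are nonincreasing
in $|x_i|$. We may therefore drop the last two terms. Together with the
first equality in \eqref{E:nehari}, this gives
$$
 \int\rho D_\mu(U)\le\int\rho(\partial_jU)^2+N\varepsilon^2\int\rho U^2 .
$$
Now use the last expression in \eqref{E:nehari}, the bound $A_\mu\ge1$, and
\eqref{E:AR}:
$$
 (1-N\varepsilon^2)\int\rho U^2\le\int\rho f_\mu(U)U
 \le\Bigl(\frac12+\Lambda N\varepsilon^2\Bigr)\int\rho U^2
 +\Lambda\int\rho(\partial_jU)^2 .
$$
By the choice of $\varepsilon$ and monotonicity in $|x_j|$,
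\begin{equation}\label{E:surface}
 \int\rho U^2\le4\Lambda\int\rho(\partial_jU)^2
 \le C\int\rho|\partial_jU|=2C\int_{\{x_j=0\}}\rho U\le C' .
\end{equation}
In the last step, $\rho$ provides integrability in the directions in $J$,
and \eqref{E:ydecay} provides it in the others.

\smallskip\noindent\emph{Step 3: the pointwise bound.}
Let $s=U(x)\le M$. By monotonicity, $U\ge s$ on the segment joining $0$ to
$x_je_j$. By the gradient bound, $U\ge s/2$ on the cylinder of radius $s/C$
about this segment. On that cylinder $\rho$ is bounded below by a positive
constant. Hence \eqref{E:surface} gives $|x_j|\,s^{N-1}s^2\le C$.
\end{proof}

\subsection{Compactness on the closed interval}

\begin{proposition}[Compactness]\label{P:compact}
Let $(\mu_n,U_n)\in\cF$, with $0<\mu_n<\infty$ and
$\mu_n\to\bar\mu\in[0,\infty]$. Assume \ref{G3} if $\bar\mu=0$, and
\ref{G4} if $0<\bar\mu<\infty$. Then a subsequence converges in
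$[0,\infty]\times E$ to a point of $\cF$.
\end{proposition}

\begin{proof}
\emph{Step 1: the amplitude is bounded.}
Suppose that $M_n:=\|U_n\|_\infty=U_n(0)\to\infty$ along a subsequence. We
rescale $u_n=S_{\mu_n}U_n$ at the frequency determined by its height. Put
$$
 \nu_n:=\omega(\|u_n\|_\infty),\qquad Z_n:=S_{\nu_n}^{-1}u_n .
$$
Then $0<Z_n\le Z_n(0)=1$, and $\mu_n/\nu_n\le M_n^{-\gamma}\to0$ by
\eqref{E:omega}. Adding $(\nu_n-\mu_n)u_n$ to both sides of \eqref{E:main}
gives
$$
 Z_n=R_{\nu_n}\bigl[f_{\nu_n}(Z_n)+(1-\mu_n/\nu_n)Z_n\bigr].
$$
By Lemma~\ref{L:resolvent}(i), the gradients $\nabla Z_n$ are bounded.
After extraction, $\nu_n\to\nu\in[0,\infty]$ and $Z_n\to Z$ locally
uniformly. Lemma~\ref{L:resolvent}(ii) and dominated convergence yield
$$
 Z=R_\nu[f_\nu(Z)+Z],\qquad 0\le Z\le Z(0)=1 .
$$

If $\nu\in\{0,\infty\}$, then \eqref{E:iota} and \eqref{E:Rstar} give
$Z=\iota\xi$, where $\xi\ge0$ is bounded and nonzero and
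$-\Delta\xi=c\xi^{p-1}$ in $\R^k$. This contradicts Theorem~A(a).

If $0<\nu<\infty$, then $\mu_n\to0$, so \ref{G3} is assumed. The function
$u=S_\nu Z$ is the locally uniform limit of $u_n$. It is therefore a
nonzero block-radial solution of $(H-d)u=g(u)$. Both $u$ and $\nabla u$ are
bounded, so $\Delta u$ has $C^1$ norm $O(1+|y|^2)$ on the unit ball about
$(y,z)$. Schauder estimates give $u\in C^2$ and $|D^2u|\le C(1+|y|^2)$.
This contradicts \ref{G3}. Thus $U_n\le M$ for some $M$.

\smallskip\noindent\emph{Step 2: the tails are uniformly small.}
We have $D_{\bar\mu}>0$ on $(0,\infty)$. This follows from \ref{G4} if
$0<\bar\mu<\infty$, and from $\alpha,\beta>2$ at the endpoints. Since also
$f_{\bar\mu}(s)\le s/4$ near zero, there is $\Lambda>0$ such that
$$
 f_{\bar\mu}(s)s\le\tfrac14s^2+\Lambda D_{\bar\mu}(s)\qquad(0\le s\le M).
$$
By \eqref{E:f}, $f_{\mu_n}'\to f_{\bar\mu}'$ uniformly on $[0,M]$.
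Replacing $\bar\mu$ by $\mu_n$ thus changes each side by $o(1)s^2$, and
\eqref{E:AR} holds for large $n$. By Lemma~\ref{L:virial},
$U_n\le\varepsilon_0$ outside a fixed ball.

Lemma~\ref{L:decay} now shows that $(U_n)$ is bounded in $E$ and that
$\|U_n\|_\infty>\varepsilon_0$. Since $U_n=T(\mu_n,U_n)$, Lemma~\ref{L:T}
gives a subsequence converging to a nonzero fixed point.
\end{proof}

\section{The endpoint branches and global continuation}
\label{S:continuation}

\begin{proof}[Proof of Theorem~\ref{T:ends}]
By Lemmas~\ref{L:T} and \ref{L:identify}(ii), the implicit function theorem
with a continuous parameter applies to $U-T(\mu,U)$ at $(0,U_0)$ and at
$(\infty,U_\infty)$. It gives a continuous map
$$
 [0,\mu_-)\cup(\mu_+,\infty]\ni\mu\longmapsto U_\mu\in E\setminus\{0\}.
$$
Here $U_\mu$ is the only fixed point of $T(\mu,\cdot)$ in a fixed ball
about $U_*$, and $I-D_UT(\mu,U_\mu)$ is invertible. Put
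$u_\lambda:=S_\mu U_\mu$.

Suppose that other nonzero fixed points exist along a sequence
$\mu_n\to*$, with \ref{G3} assumed if $*=0$. They lie outside that ball.
But by Proposition~\ref{P:compact} and Lemma~\ref{L:identify}(ii), a
subsequence converges to $U_*$. This contradiction and
Lemma~\ref{L:identify}(i) prove uniqueness, after shrinking the intervals.

The limits follow from $U_\mu\to U_*$ in $E$, which implies convergence in
$H^1$ and in every $L^q$. At the lower edge, $\widetilde u_\lambda=U_\mu$,
and $v=\iota'U_\mu$ solves $(1-\Delta_z)v=\iota'f_\mu(U_\mu)$. The right
side converges uniformly, so $v\to V_\alpha$ in $W^{2,q}_{\rm loc}$ as
well. At high frequency,
$$
 \Delta U_\mu=(1-d/\mu+|y|^2/\mu^2)U_\mu-f_\mu(U_\mu)
$$
converges in $C^1_{\rm loc}$, so $U_\mu\to W_\beta$ in $C^2_{\rm loc}$.
The same limits hold for
$\widehat u_\lambda(x)=r^{2/(\beta-2)}U_\mu(rx)$, because
$r:=\sqrt{\mu/\lambda}\to1$. The mass laws follow from
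$\|S_\mu U\|_2^2=\mu^{\kappa_\pm}\|U\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:global}]
Fix $\mu_1\in(\mu_+,\infty)$ and let $0<\epsilon<\mu_1$. By
Proposition~\ref{P:compact} and Lemma~\ref{L:decay}, all nonzero fixed
points with $\epsilon\le\mu\le\mu_1$ lie in some annulus
$\Omega=\{\varepsilon_0<\|U\|_E<r\}$. At $\mu=\mu_1$ the only one is
$U_{\mu_1}$, and it is nondegenerate. Theorem~B gives a connected subset of
$\cF$ which contains $(\mu_1,U_{\mu_1})$ and projects onto
$[\epsilon,\mu_1]$.

The union of these sets over $\epsilon$, together with the arc
$\{(\mu,U_\mu):\mu_+<\mu<\infty\}$, is connected and projects onto
$(0,\infty)$. By Lemma~\ref{L:identify}(i), its image lies in one component
$\cC$ of $\cS$. Under \ref{G3}, the only point of $\cS$ above a frequency
with $\mu<\mu_-$ is $(\lambda,u_\lambda)$. So $\cC$ contains the lower-edge
branch.
\end{proof}

\section{Linearized spectra, mass slopes, and orbital stability}
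\label{S:stability}

\subsection{The linearized spectrum}

\begin{lemma}[Even perturbations]\label{L:even}
For $\mu$ near either endpoint, $L_+$ has Morse index one and trivial
kernel on the even functions in $X$. Moreover,
$\langle L_+u_\lambda,u_\lambda\rangle<0$.
\end{lemma}

\begin{proof}
We first note that $L$ is positive on the nonzero even functions orthogonal
to $Q^{p-1}$. Indeed, $LQ=-c(p-2)Q^{p-1}$, so the hyperplane
$\{Q^{p-1}\}^\perp$ is the $L$-orthogonal complement of the negative
direction $Q$. By Theorem~A(c), $L\ge0$ there. A vector of this hyperplane
on which the form vanishes lies in $\ker L$, and hence is odd.

After rescaling, the form of $L_+$ is a positive multiple of
$$
 q_\mu(h):=\langle A_\mu h,h\rangle-\int f_\mu'(U_\mu)h^2 .
$$
As $\mu\to*$, we have $q_\mu(U_\mu)\to-c(p-2)\int Q^p<0$. It is therefore
enough to prove that, for $\mu$ near $*$, $q_\mu$ is positive on the
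nonzero even functions orthogonal to $f_*(U_*)$. If not, there are
$\mu_n\to*$ and even $h_n\perp f_*(U_*)$ with
$$
 \langle A_{\mu_n}h_n,h_n\rangle=1\le\int f_{\mu_n}'(U_{\mu_n})h_n^2 .
$$
For $\mu_n\ge1$ we have $\|h_n\|_{H^1}^2\le1+d/\mu_n$. For $\mu_n\le1$ we
have $\|h_n\|_{H^1}^2\le1+d$, and the oscillator gap gives
$$
 \|\nabla_zh_n\|_2^2+\|h_n\|_2^2
 +\frac2{\mu_n}\|h_n-\iota\iota'h_n\|_2^2\le1 .
$$
In both cases a subsequence converges weakly in $H^1$ to $\iota\xi$, where
$\xi$ is even, $\|\xi\|_{H^1}\le1$, and $\xi\perp Q^{p-1}$. The
coefficients $f_{\mu_n}'(U_{\mu_n})$ converge uniformly to $f_*'(U_*)$,
which vanishes at infinity. Rellich's theorem and \eqref{E:iota} give
$c(p-1)\int Q^{p-2}\xi^2\ge1$. Thus $\xi\ne0$ and
$\langle L\xi,\xi\rangle\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:spectrum}]
Write $u=u_\lambda$.

\smallskip\noindent\emph{Step 1: the spectra.}
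Let $\mathcal L=H+\lambda-b(x)$ with $b$ bounded. Suppose that
$\psi\in C^1$ is positive on a domain $\Omega$, and that $\mathcal L\psi$
is continuous and nonnegative there. For $h\in C_c^\infty(\Omega)$,
integration by parts gives
\begin{equation}\label{E:picone}
 \langle\mathcal Lh,h\rangle\ge
 \int_\Omega\psi^2|\nabla(h/\psi)|^2+\frac{\mathcal L\psi}{\psi}\,h^2,
\end{equation}
in fact with equality. By Fatou's lemma, the inequality extends to the
closure of $C_c^\infty(\Omega)$ in $X$. The choice $\Omega=\R^N$, $\psi=u$
proves the assertions on $L_-$.

For $L_+$, take $\Omega=\{x_j>0\}$ and $\psi=-\partial_ju$, which is
positive by Lemma~\ref{L:monotone}. Differentiating \eqref{E:main} gives
$L_+\psi=2x_ju>0$ if $j\le d$, and $L_+\psi=0$ if $j>d$. By
\eqref{E:picone}, $L_+\ge0$ on functions odd in $x_j$. Its kernel among
them is trivial if $j\le d$, and is contained in $\R\partial_ju$ if $j>d$.
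In the latter case $\partial_ju$ does belong to $X$, as one sees by taking
difference quotients in $u=(H+\lambda)^{-1}g(u)$.

Now split $X$ according to parity in each coordinate. This decomposition is
orthogonal for $L_+$. Lemma~\ref{L:even} covers the summand that is even in
all coordinates, and the preceding paragraph covers all the others.

\smallskip\noindent\emph{Step 2: the slopes.}
On even functions, the map $(\lambda,u)\mapsto(H+\lambda)u-g(u)$ is $C^1$
from $\R\times X$ to $X'$. Its derivative $L_+$ is an injective compact
perturbation of the isomorphism $H+\lambda$, and so is invertible. By the
implicit function theorem, the continuous branch $u_\lambda$ is $C^1$, and
$L_+\partial_\lambda u_\lambda=-u_\lambda$. Define
$$
 h_\mu:=\bigl(I-D_UT(\mu,U_\mu)\bigr)^{-1}R_\mu U_\mu\in E .
$$
Then $(A_\mu-f_\mu'(U_\mu))h_\mu=U_\mu$. Hence
$\partial_\lambda u_\lambda=-\mu^{-1}S_\mu h_\mu$, and
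$$
 \frac{\mathrm d}{\mathrm d\lambda}\|u_\lambda\|_2^2
 =-2\mu^{\kappa_\pm-1}\int U_\mu h_\mu .
$$
Since $U_*\in Y_{1/4}$, Lemma~\ref{L:resolvent} shows that
$$
 R_\mu U_\mu-R_*U_*=R_\mu(U_\mu-U_*)+(R_\mu-R_*)U_*\longrightarrow0
 \quad\text{in }E .
$$
Thus $h_\mu\to h_*=\iota\xi$ in $E$, where $\xi$ is the even solution of
$L\xi=Q$. Differentiating the equation for $t^{1/(p-2)}Q(\sqrt t\,x)$ at
$t=1$ identifies it as $\xi=-Q/(p-2)-\frac12x\cdot\nabla Q$. Therefore
$$
 -2\int U_\mu h_\mu\longrightarrow-2\int Q\xi
 =\Bigl(\frac2{p-2}-\frac k2\Bigr)\|Q\|_2^2 ,
$$
which gives both slope formulas.
\end{proof}

\subsection{The slope criterion}

This last step is standard, and we carry it out as in \cite[Section~9]{Z}.
We use the criterion of \cite{W86,GSS1,GSS2} in the following form.
Consider a $C^1$ family of standing waves, under the flow hypotheses of
Corollary~\ref{C:stability}. Suppose that the Hessian of the action has
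Morse index one, that its kernel is the tangent space of the symmetry
orbit, and that zero is isolated in its spectrum. If the mass has positive
derivative in $\lambda$, the orbit is stable. If this derivative is
negative and phase is the only symmetry, the orbit is unstable.

\begin{proof}[Proof of Corollary~\ref{C:stability}]
The Hessian is $L_+\oplus L_-$, and its essential spectrum is
$[\mu,\infty)$. Theorem~\ref{T:spectrum} verifies the spectral hypotheses.
It also shows that near an endpoint the slope has the sign of $\kappa_\pm$,
provided that $\kappa_\pm\ne0$. This proves stability when $\kappa_\pm>0$.

If $\kappa_\pm<0$, restrict the flow to even functions. There the Hessian
has index one and kernel $\R iu_\lambda$, so the phase orbit is unstable.
An even function close to $e^{i\vartheta}u_\lambda(y,z-a)$ is equally close
to $e^{i\vartheta}u_\lambda(y,z+a)$. This forces $a$ to be small, so the
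function is close to the phase orbit. The full orbit is therefore unstable
too.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA}
A. Ambrosetti and D. Arcoya,
\emph{An Introduction to Nonlinear Functional Analysis and Elliptic
Problems}, Birkh\"auser, Boston, 2011.

\bibitem{ACD}
P. Antonelli, R. Carles and J. Drumond Silva,
\emph{Scattering for nonlinear Schr\"odinger equation under partial
harmonic confinement}, Comm. Math. Phys. \textbf{334} (2015), 367--396.

\bibitem{BZZ}
T. Bartsch, X. Zhong and W. Zou,
\emph{Normalized solutions for a coupled Schr\"odinger system},
Math. Ann. \textbf{380} (2021), 1713--1740.

\bibitem{BBJV}
J. Bellazzini, N. Boussa\"id, L. Jeanjean and N. Visciglia,
\emph{Existence and stability of standing waves for supercritical NLS with
a partial confinement}, Comm. Math. Phys. \textbf{353} (2017), 229--251.

\bibitem{BL}
H. Berestycki and P.-L. Lions,
\emph{Nonlinear scalar field equations. I},
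Arch. Rational Mech. Anal. \textbf{82} (1983), 313--345.

\bibitem{BN}
H. Berestycki and L. Nirenberg,
\emph{On the method of moving planes and the sliding method},
Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

\bibitem{CGNT}
S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai,
\emph{Spectra of linearized operators for NLS solitary waves},
SIAM J. Math. Anal. \textbf{39} (2007), 1070--1111.

\bibitem{CWZZ}
Z. Chen, Y. Wang, J. Zhang and X. Zhong,
\emph{Liouville theorems and symmetry of positive solutions for partially
confined nonlinear Schr\"odinger equations}, arXiv:2608.21724, 2026.

\bibitem{DGP}
L. Damascelli, M. Grossi and F. Pacella,
\emph{Qualitative properties of positive solutions of semilinear elliptic
equations in symmetric domains via the maximum principle},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{16} (1999), 631--652.

\bibitem{GNN}
B. Gidas, W.-M. Ni and L. Nirenberg,
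\emph{Symmetry of positive solutions of nonlinear elliptic equations in
$\R^n$}, Adv. Math. Suppl. Stud. \textbf{7A} (1981), 369--402.

\bibitem{GS1}
B. Gidas and J. Spruck,
\emph{Global and local behavior of positive solutions of nonlinear
elliptic equations}, Comm. Pure Appl. Math. \textbf{34} (1981), 525--598.

\bibitem{GS2}
B. Gidas and J. Spruck,
\emph{A priori bounds for positive solutions of nonlinear elliptic
equations}, Comm. Partial Differential Equations \textbf{6} (1981),
883--901.

\bibitem{GSS1}
M. Grillakis, J. Shatah and W. Strauss,
\emph{Stability theory of solitary waves in the presence of symmetry. I},
J. Funct. Anal. \textbf{74} (1987), 160--197.

\bibitem{GSS2}
M. Grillakis, J. Shatah and W. Strauss,
\emph{Stability theory of solitary waves in the presence of symmetry. II},
J. Funct. Anal. \textbf{94} (1990), 308--348.

\bibitem{Gui}
C. Gui,
\emph{Hamiltonian identities for elliptic partial differential equations},
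J. Funct. Anal. \textbf{254} (2008), 904--933.

\bibitem{HaleRaugel}
J. K. Hale and G. Raugel,
\emph{Reaction-diffusion equation on thin domains},
J. Math. Pures Appl. \textbf{71} (1992), 33--95.

\bibitem{HanLin}
Q. Han and F. Lin,
\emph{Elliptic Partial Differential Equations}, 2nd ed., Courant Lecture
Notes, Vol.~1, American Mathematical Society, Providence, RI, 2011.

\bibitem{HongJin}
Y. Hong and S. Jin,
\emph{Uniqueness and orbital stability of standing waves for the nonlinear
Schr\"odinger equation with a partial confinement},
SIAM J. Math. Anal. \textbf{56} (2024), 2714--2737.

\bibitem{JeanjeanSong}
L. Jeanjean and L. Song,
\emph{Multiplicity result for a mass supercritical NLS with a partial
confinement}, SIAM J. Math. Anal. \textbf{57} (2025), 6709--6730.

\bibitem{JZZ}
L. Jeanjean, J. Zhang and X. Zhong,
\emph{A global branch approach to normalized solutions for the
Schr\"odinger equation}, J. Math. Pures Appl. \textbf{183} (2024), 44--75.

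\bibitem{Kwong}
M. K. Kwong,
\emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$},
Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{LS}
J. Leray and J. Schauder,
\emph{Topologie et \'equations fonctionnelles},
Ann. Sci. \'Ecole Norm. Sup. \textbf{51} (1934), 45--78.

\bibitem{SongHajaiej}
L. Song and H. Hajaiej,
\emph{A new method to prove the existence, non-existence, multiplicity,
uniqueness, and orbital stability/instability of standing waves for NLS
with partial confinement}, arXiv:2211.10058, 2022.

\bibitem{Thangavelu}
S. Thangavelu,
\emph{Lectures on Hermite and Laguerre Expansions},
Princeton University Press, Princeton, NJ, 1993.

\bibitem{WeiWu}
J. Wei and Y. Wu,
\emph{On some nonlinear Schr\"odinger equations in $\R^N$},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{153} (2023), 1503--1528.

\bibitem{W85}
M. I. Weinstein,
\emph{Modulational stability of ground states of nonlinear Schr\"odinger
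equations}, SIAM J. Math. Anal. \textbf{16} (1985), 472--491.

\bibitem{W86}
M. I. Weinstein,
\emph{Lyapunov stability of ground states of nonlinear dispersive
evolution equations}, Comm. Pure Appl. Math. \textbf{39} (1986), 51--68.

\bibitem{Z}
X. Zhong,
\emph{Spectral-edge continuation, dimensional crossover, and endpoint
stability for partially confined nonlinear Schr\"odinger equations},
arXiv:2610.14585, 2026.

\end{thebibliography}
\end{document}
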